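\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\C}{\mathfrak C}
\newcommand{\F}{\mathfrak F}
\newcommand{\HH}{\mathfrak H}
\newcommand{\K}{\mathfrak K}
\newcommand{\T}{\mathfrak T}
\newcommand{\X}{\mathfrak X}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\E}{\mathbb E}

\title{Amenable $\omega$-Categorical Sandwiches for\\ 1-in-3 versus Not-All-Equal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The promise problem 1-in-3 versus Not-All-Equal can be solved in polynomial time by relaxing it to a constraint satisfaction problem (CSP) over the integers or the rationals. Barto proved that every finite template which can play this role has an NP-hard CSP, and suggested that his theorem might extend to $\omega$-categorical templates.

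We prove this extension, assuming the Rich 2-to-1 Conjecture, for every template that has an $\omega$-categorical expansion with an amenable automorphism group. This covers all templates with an $\omega$-categorical Ramsey expansion, with no restriction on arity or orbit growth. The proof has two cases, according to whether every finite part of the template carries a non-zero real solution of the associated linear equations. If it does, hardness is unconditional and comes from an invariant measure on a compact space of such solutions. If it does not, we approximate polymorphisms by partial juntas, and only here is the conjecture used. The question remains open for arbitrary $\omega$-categorical templates.
\end{abstract}

\section{Introduction}

Let $\T$ be the structure on $\{0,1\}$ whose ternary relation consists of the triples with exactly one entry $1$. Let $\HH$ be the structure on $\{-1,1\}$ whose relation consists of the non-constant triples. Both $\CSP(\T)$ and $\CSP(\HH)$ are NP-complete. Nevertheless, Brakensiek and Guruswami~\cite{BG} showed that instances which map homomorphically to $\T$ can be distinguished in polynomial time from instances which do not map to $\HH$. The reason is that there is a \emph{sandwich}, that is, a structure $\C$ with $\T\to\C\to\HH$, whose CSP is tractable. One example is $(\mathbb Z;x+y+z=1)$.

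Barto~\cite{Barto} proved that $\CSP(\B)$ is NP-complete for every finite $\B$ that pp-constructs the pair $(\T,\HH)$, and in particular for every finite sandwich. He raised the question whether the theorem generalizes to $\omega$-categorical structures. His proof rests on the cyclic polymorphisms of tractable finite templates, and tractable $\omega$-categorical templates need not have any.

We call a countable structure \emph{amenably expandable} if it has an $\omega$-categorical expansion whose automorphism group is amenable. Let $\K$ be the structure on $\{0,1,2\}$ whose relation consists of the six permutations of $(0,1,2)$. Since $\K\to\T$, a structure that pp-constructs $(\T,\HH)$ also pp-constructs $(\K,\HH)$.

\begin{thm}\label{thm:main}
Assume the Rich 2-to-1 Conjecture. Let $\B$ be an amenably expandable structure with a finite relational signature. If $\B$ pp-constructs $(\T,\HH)$, or even just $(\K,\HH)$, then $\CSP(\B)$ is NP-hard.
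\end{thm}

This falls short of a full answer to Barto's question in two respects: it assumes amenability, and one of the two cases of the proof relies on a conjecture.

\paragraph{\textbf{Peelable templates}.}
Call a symmetric ternary relation \emph{peelable} if every non-empty finite set of vertices has a non-zero real weighting that sums to zero on the triples inside it. A peelable template need not have any non-zero weighting of its whole domain. It does have a compact space of coherent families of weightings, and amenability gives an invariant measure on this space. We show that if there are finitely many orbits of triples, then a random family makes each polymorphism look like a linear form in boundedly many variables, with probability at least one half. NP-hardness follows without any conjecture (Theorem~\ref{thm:peelable}).

\paragraph{\textbf{Templates that are not peelable}.}
Otherwise the template contains a finite $\F$ with no non-zero weighting. The associated random walk then has all its eigenvalues above $-1/2$. We deduce that every $2$-colouring of a power of $\F$ is close to a partial colouring which depends on boundedly many coordinates. This statement is unconditional too. The conjecture turns it into NP-hardness (Theorem~\ref{thm:nonpeelable}).

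\paragraph{\textbf{Applications}.}
Theorem~\ref{thm:main} applies to all reducts of $\omega$-categorical Ramsey structures. Among them are templates over the atomless Boolean algebra and over vector spaces over finite fields. It also applies to some structures with no $\omega$-categorical Ramsey expansion.

\paragraph{\textbf{Related work}.}
Barto's theorem also appears in~\cite{BBKO}, and Asimi and Barto~\cite{AB} prove it for many other Boolean templates. Guzm\'an-Pro~\cite{GP} treats sandwiches whose CSP is expressible in the logic GMSNP. In the opposite direction, Mottet~\cite{Mottet} and Pinsker et al.~\cite{PRSSW} construct other promise problems which have tractable $\omega$-categorical sandwiches but no tractable finite ones.

The link between real weightings and $2$-colourings goes back to Seymour~\cite{Seymour}. Section~\ref{sec:non} follows a familiar pattern. The transfer of a colouring to Gaussian space is as in~\cite{DMR}, junta approximation in graph powers is the subject of~\cite{DFR}, and Lemma~\ref{lem:regular} is a variant of the regularity lemma in~\cite{Jones}. The comparison of measures in Lemma~\ref{lem:pairing} is modelled on~\cite{BKM}. Other applications of the conjecture to promise problems can be found in~\cite{BGS,BKLM}. The recent hardness theorem for 4-to-1 games with perfect completeness~\cite{FMW} does not supply the richness that we need.

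\section{Preliminaries}

\subsection{Structures and groups}

We write $\A\to\B$ if there is a homomorphism from $\A$ to $\B$. The problem $\CSP(\B)$ asks whether $\X\to\B$ for a given finite $\X$. A \emph{pp-power} of $\B$ is a structure with domain $B^d$ whose relations are definable in $\B$ by primitive positive formulas. We say that $\B$ \emph{pp-constructs} $(\A_1,\A_2)$ if it has a pp-power $\C$ with $\A_1\to\C\to\A_2$. For every pp-power $\C$ of $\B$, the problem $\CSP(\C)$ reduces to $\CSP(\B)$ in polynomial time~\cite{BOP}.

By the theorem of Ryll-Nardzewski, a countable structure is $\omega$-categorical iff its automorphism group has finitely many orbits of $k$-tuples for each $k$. Automorphism groups carry the topology of pointwise convergence. A topological group is \emph{amenable} if each of its continuous actions on a non-empty compact Hausdorff space has an invariant Borel probability measure.

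\subsection{Hypergraphs and weightings}

A \emph{hypergraph} is a structure with one ternary relation that is invariant under permutations of the coordinates. The triples in the relation are its \emph{edges}, and they may have repeated entries. Thus $\K\to\C$ iff the hypergraph $\C$ has an edge.

\begin{defi}
Let $\C$ be a hypergraph and $Y\subseteq C$. A \emph{weighting} of $Y$ is a map $u\colon Y\to\mathbb R$ such that $u(x)+u(y)+u(z)=0$ for every edge $(x,y,z)\in Y^3$. We call $\C$ \emph{peelable} if every non-empty finite subset of $C$ has a weighting that is not identically zero.
\end{defi}

Let $\F$ be a finite hypergraph with $m\geq 1$ vertices, each of which lies on an edge. Let $\mu$ be the uniform distribution on the edges and $\nu$ its marginal, which is the same in all three coordinates. For $(x,y,z)\sim\mu$, the operator that sends $g$ to $\E[g(y)\mid x]$ is self-adjoint on $L^2(\nu)$. Fix an orthonormal eigenbasis $\chi_0=1,\chi_1,\dots,\chi_{m-1}$, with eigenvalues $\lambda_0=1,\lambda_1,\dots,\lambda_{m-1}$.

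For $\alpha\in\{0,\dots,m-1\}^n$, put $\chi_\alpha(x)=\prod_i\chi_{\alpha_i}(x_i)$ and $\lambda_\alpha=\prod_i\lambda_{\alpha_i}$, and let $|\alpha|$ be the number of non-zero entries of $\alpha$. Every $f\colon F^n\to\mathbb R$ has an expansion $f=\sum_\alpha\hat f(\alpha)\chi_\alpha$. For $(x,y,z)\sim\mu^n$ we have
\begin{align}
\E[f(x)g(y)]&=\sum_\alpha\hat f(\alpha)\hat g(\alpha)\lambda_\alpha,\label{eq:pair}\\
\E\big[(f(x)+f(y)+f(z))^2\big]&=\sum_\alpha\hat f(\alpha)^2(3+6\lambda_\alpha).\label{e:square}
\end{align}

\begin{lem}\label{lem:linear}
Every weighting of $\K^n$ has the form $x\mapsto\sum_{i=1}^n w_i(x_i)$, for unique maps $w_i\colon\{0,1,2\}\to\mathbb R$ with $w_i(0)+w_i(1)+w_i(2)=0$.
\end{lem}
\begin{proof}
For $\K$ we have $\lambda_\alpha=(-1/2)^{|\alpha|}$. So $3+6\lambda_\alpha\geq0$, with equality iff $|\alpha|=1$. Now apply~\eqref{e:square}.
\end{proof}

\subsection{Label cover}

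A \emph{game} $\Phi$ consists of finite sets $V$ and $U$, label sets $[\ell]$ and $[r]$, and a probability distribution on finitely many \emph{constraints} $(v,u,\pi)$, where $v\in V$, $u\in U$ and $\pi\colon[\ell]\to[r]$. A labelling gives each $v$ a label in $[\ell]$ and each $u$ a label in $[r]$. It satisfies $(v,u,\pi)$ if $\pi$ sends the label of $v$ to the label of $u$. The \emph{value} of $\Phi$ is the largest probability with which a labelling satisfies a random constraint.

A game is \emph{$\eta$-smooth} if, for all $v\in V$ and distinct $i,j\in[\ell]$, a random constraint at $v$ has $\pi(i)=\pi(j)$ with probability at most $\eta$. It is \emph{rich} if $\ell=2r$ and, for all $v\in V$, the fibres of $\pi$ in a random constraint at $v$ form a uniformly random partition of $[2r]$ into pairs.

\begin{thm}[\cite{Khot}; see also~\cite{Hastad}]\label{thm:smooth}
For all $s,\eta>0$ there are $\ell$ and $r$ such that it is NP-hard to distinguish $\eta$-smooth games of value $1$ from $\eta$-smooth games of value at most $s$.
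\end{thm}

\begin{conj}[Rich 2-to-1 Conjecture, with perfect completeness~\cite{BKM}]\label{conj:rich}
For all $s>0$ there is an $r$ such that it is NP-hard to distinguish rich games of value $1$ from rich games of value at most $s$.
\end{conj}

Both of our reductions use the following standard construction~\cite{BBKO}. Let $\A$ be a finite hypergraph. Take a copy of $\A^\ell$ for each $v\in V$ and a copy of $\A^r$ for each $u\in U$. For each constraint $(v,u,\pi)$, identify the element $y$ in the copy for $u$ with the element $y\circ\pi$ in the copy for $v$. Call the result $\X(\Phi,\A)$. For fixed $\A$, $\ell$ and $r$, it is computable in polynomial time.

If $\Phi$ has value $1$, then evaluation at the labels shows that $\X(\Phi,\A)\to\A$. A homomorphism $\X(\Phi,\A)\to\C$ yields homomorphisms $f_v\colon\A^\ell\to\C$ and $f_u\colon\A^r\to\C$ such that
\begin{equation}\label{eq:minor}
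f_u(y)=f_v(y\circ\pi)\qquad\text{for all constraints }(v,u,\pi)\text{ and all }y\in A^r.
\end{equation}

\section{Peelable templates}

This section proves the following theorem, which needs no conjecture.

\begin{thm}\label{thm:peelable}
Let $\C$ be a countable peelable hypergraph with at least one edge. Suppose that an amenable topological group $G$ acts continuously on the discrete set $C$, by automorphisms of $\C$ and with finitely many orbits of triples. Then $\CSP(\C)$ is NP-hard.
\end{thm}

We cannot work with weightings of all of $C$. Consider the domain $\mathbb Q\times\{-1,1,2\}$, and let a triple be an edge if the second coordinates of its entries with least first coordinate sum to zero. This hypergraph contains $\T$ and satisfies the hypotheses of the theorem with $G=\mathrm{Aut}(\mathbb Q;<)$. Given any two vertices and a sufficiently small $q$, each of them forms an edge with $(q,1)$ and $(q,-1)$. So a weighting of the whole domain is constant, and hence zero.

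\subsection{Coherent families}

Fix $\C$ and $G$ as in Theorem~\ref{thm:peelable}.

\begin{defi}
A \emph{coherent family} $\omega$ assigns to each non-empty finite $Y\subseteq C$ a weighting $\omega_Y$ of $Y$ of Euclidean norm $1$, in such a way that for $Y\subseteq Z$ the restriction $\omega_Z|_Y$ is a real multiple of $\omega_Y$. The multiple may be zero.
\end{defi}

\begin{lem}\label{lem:measure}
There is a $G$-invariant Borel probability measure on the set $\Omega$ of coherent families.
\end{lem}
\begin{proof}
Regard $\Omega$ as a subset of the product of the unit spheres of the spaces $\mathbb R^Y$. Its defining conditions are closed, since proportionality is expressed by the vanishing of $2\times2$ minors. So $\Omega$ is compact.

To see that $\Omega$ is non-empty, it suffices by compactness to satisfy the conditions for the subsets of one non-empty finite set $Z_0$. As long as $Z_j\neq\emptyset$, choose a non-zero weighting $u_j$ of $Z_j$ and let $Z_{j+1}$ be its set of zeros. For non-empty $Y\subseteq Z_0$, let $j(Y)$ be the largest $j$ with $Y\subseteq Z_j$, and let $\omega_Y$ be the normalization of $u_{j(Y)}|_Y$. Suppose that $Y\subseteq Z$. If $j(Y)=j(Z)$, then $\omega_Z|_Y$ is a positive multiple of $\omega_Y$. Otherwise $j(Y)>j(Z)$, and $\omega_Z|_Y=0$.

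The group acts on $\Omega$ by $(g\omega)_Y(y)=\omega_{g^{-1}Y}(g^{-1}y)$. This action is continuous, because $g^{-1}|_Y$ is locally constant as a function of $g$. Amenability gives the measure.
\end{proof}

From now on, probabilities over $\omega$ refer to this measure.

\subsection{Supports of polymorphisms}

Let $f\colon\K^n\to\C$ be a homomorphism with image $Y$, and let $\omega\in\Omega$. Then $\omega_Y\circ f$ is a non-zero weighting of $\K^n$. By Lemma~\ref{lem:linear} it equals $\sum_i w_i(x_i)$. The non-empty set
\[
\supp_\omega(f):=\{i: w_i\neq0\}
\]
is the \emph{support} of $f$ at $\omega$. We shall see that a large support produces ratios that are small but not zero, and that finitely many orbits leave little room for such ratios.

For $d\in\mathbb R^n$ and $I\subseteq[n]$, write $d(I)=\sum_{i\in I}d_i$. A \emph{$q$-random} set contains each element independently with probability $q$.

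\begin{lem}\label{lem:ratio}
For every $0<\varepsilon\leq1$ there are $q$ and $M$ with the following property. Let $d\in\mathbb R^n$ have more than $M$ non-zero entries. Let $I,J\subseteq[n]$ be independent, with $I$ being $q$-random and $J$ being $\frac12$-random. Then
\[
\Pr\big[\,0<|d(I)|\leq\varepsilon|d(J)|\,\big]\geq\tfrac{3}{64}.
\]
\end{lem}
\begin{proof}
Put $q=\varepsilon^2/128$ and choose $M$ with $(1-2q)^M\leq1/8$. Define $t>0$ by $t^2=\sum_i d_i^2+(\sum_i d_i)^2$.

First consider $I$. We have
\[
\E[d(I)^2]=q(1-q)\sum_i d_i^2+q^2\Big(\sum_i d_i\Big)^2\leq qt^2.
\]
So $|d(I)|>\varepsilon t/4$ has probability at most $1/8$, by Markov's inequality. We may obtain $I$ as a $\frac12$-random subset of a $2q$-random set $I'$. If $I'$ contains some $i$ with $d_i\neq0$, then toggling $i$ shows that $d(I)=0$ has conditional probability at most $1/2$. Hence $\Pr[d(I)=0]\leq1/2+1/8$. Together these give
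\[
\Pr\big[\,0<|d(I)|\leq\varepsilon t/4\,\big]\geq\tfrac14 .
\]

Next consider $J$. The variable $|2d(J)|$ has the same law as $|S|$, where $S=\xi_0\sum_i d_i+\sum_i\xi_id_i$ and the $\xi_i$ are independent uniform signs. We have $\E[S^2]=t^2$ and $\E[S^4]\leq3t^4$. The Paley--Zygmund inequality gives $\Pr[S^2\geq t^2/4]\geq(3/4)^2/3=3/16$. So $|d(J)|\geq t/4$ with probability at least $3/16$. The claim follows by independence.
\end{proof}

\begin{prop}\label{prop:support}
There is an $L$ such that, for all $n$ and all homomorphisms $f\colon\K^n\to\C$, we have $\Pr_\omega[\,|\supp_\omega(f)|\leq L\,]\geq1/2$.
\end{prop}
\begin{proof}
For $a,b,c\in C$ and $\varepsilon>0$, let $E_\varepsilon(a,b,c)$ be the Borel set of those $\omega$ for which $u=\omega_{\{a,b,c\}}$ satisfies
\[
0<|u(b)-u(a)|\leq\varepsilon|u(c)-u(a)|.
\]
For a fixed triple, these sets decrease to the empty set as $\varepsilon\to0$. By invariance, their measures depend only on $\varepsilon$ and on the orbit of $(a,b,c)$. There are finitely many orbits. So there is an $\varepsilon\in(0,1]$ such that $E_\varepsilon(a,b,c)$ has measure at most $3/256$ for \emph{all} triples. Take $q$ and $M$ from Lemma~\ref{lem:ratio}.

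Let $f$ have image $Y$, and fix $k\in\{1,2\}$. For $I\subseteq[n]$, let $x^I$ be the tuple with entries $k$ on $I$ and $0$ elsewhere. Given $\omega$, let the $w_i$ be as above and put $d_i=w_i(k)-w_i(0)$. Then
\[
d(I)=\omega_Y(f(x^I))-\omega_Y(f(x^\emptyset)).
\]
Suppose that $0<|d(I)|\leq\varepsilon|d(J)|$, and put $Z=\{f(x^\emptyset),f(x^I),f(x^J)\}$. Since $d(I)\neq0$, the restriction $\omega_Y|_Z$ is not zero. By coherence it is a non-zero multiple of $\omega_Z$. Therefore $\omega\in E_\varepsilon(f(x^\emptyset),f(x^I),f(x^J))$.

For each fixed pair $(I,J)$, this happens with probability at most $3/256$. Now choose $(I,J)$ as in Lemma~\ref{lem:ratio}, independently of $\omega$. Exchanging the order of averaging, we get
\[
\tfrac3{64}\,\Pr_\omega[\,d\text{ has more than }M\text{ non-zero entries}\,]\leq\tfrac3{256}.
\]
So the probability on the left is at most $1/4$, for each of the two values of $k$. Finally, a non-zero $w_i$ is not constant, so it has $w_i(k)\neq w_i(0)$ for some $k\in\{1,2\}$. Hence $L=2M$ is as required.
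\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peelable}]
Take $L$ from Proposition~\ref{prop:support}. We reduce from the problem in Theorem~\ref{thm:smooth}, with $\eta=1/L^2$ and $s=1/(5L)$, by sending $\Phi$ to $\X(\Phi,\K)$.

(Completeness.) If $\Phi$ has value $1$, then $\X(\Phi,\K)\to\K\to\C$.

(Soundness.) Suppose that $\X(\Phi,\K)\to\C$, and take $f_v$ and $f_u$ as in~\eqref{eq:minor}, with images $Y_v$ and $Y_u$. By Proposition~\ref{prop:support} and averaging, we can fix one $\omega$ such that a random constraint $(v,u,\pi)$ has $|\supp_\omega(f_v)|\leq L$ with probability at least $1/2$. Call a constraint \emph{good} if this bound holds and $\pi$ is injective on $\supp_\omega(f_v)$. As $\eta\binom L2\leq1/2$, a random constraint is good with probability at least $1/4$.

Take a good constraint and write $\omega_{Y_v}(f_v(x))=\sum_i w_i(x_i)$. By~\eqref{eq:minor} we have $Y_u\subseteq Y_v$ and
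\[
\omega_{Y_v}(f_u(y))=\sum_{j\in[r]}\Big(\sum_{i\in\pi^{-1}(j)}w_i\Big)(y_j).
\]
Each inner sum has at most one non-zero term, so it is non-zero exactly for $j\in\pi(\supp_\omega(f_v))$. In particular $\omega_{Y_v}|_{Y_u}\neq0$, and so this restriction is a non-zero multiple of $\omega_{Y_u}$. It follows that
\[
\supp_\omega(f_u)=\pi(\supp_\omega(f_v)).
\]
Label each element of $V\cup U$ by an independent uniformly random member of its support. Each good constraint is satisfied with probability at least $1/L$. Hence $\Phi$ has value at least $1/(4L)>s$.
\end{proof}

The hypothesis on orbits cannot simply be dropped, unless $\mathrm P=\mathrm{NP}$. The hypergraph $(\mathbb Q\setminus\{0\};x+y+z=0)$ is peelable and has a tractable CSP, and the abelian group $\mathbb Q^\times$ acts transitively on it.

\section{Templates that are not peelable}\label{sec:non}

In this section no symmetry is needed.

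\begin{thm}\label{thm:nonpeelable}
Assume Conjecture~\ref{conj:rich}. If $\C$ is a hypergraph that is not peelable and $\C\to\HH$, then $\CSP(\C)$ is NP-hard.
\end{thm}

Let $\F$ be an induced substructure of $\C$ on a minimal non-empty finite set with no non-zero weighting. Every vertex of $\F$ lies on an edge, since otherwise its indicator function would be a weighting. A weighting of a connected component extends by zero, so $\F$ is connected by minimality. As $\F\to\HH$, it has $m\geq2$ vertices.

Use the notation of Section~2.2 for $\F$, and let $j\geq1$. Connectivity gives $\lambda_j<1$. Since $\chi_j$ is not a weighting, \eqref{e:square} gives $\lambda_j>-1/2$. Hence
\[
\rho:=\max_{j\geq1}|\lambda_j|<1
\qquad\text{and}\qquad
p:=\min_{j\geq1}\,\min(1+2\lambda_j,\,1-\lambda_j)\in(0,1].
\]
All constants below may depend on $\F$.

\subsection{Functions with small influences}

For $f\colon F^n\to\mathbb R$ and $0<\gamma<1$, put
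\[
N_\gamma f=\sum_\alpha(1-\gamma)^{|\alpha|}\hat f(\alpha)\chi_\alpha,
\qquad
\Inf_i(f)=\sum_{\alpha:\,\alpha_i\neq0}\hat f(\alpha)^2 .
\]
Call $f$ \emph{$(\gamma,\tau)$-regular} if $\Inf_i(N_\gamma f)\leq\tau$ for all $i$. For a real array $g=(g_{ij})_{i\in[n],\,1\leq j<m}$, with the convention $g_{i0}=1$, put
\[
Q_{f,\gamma}(g)=\sum_\alpha(1-\gamma)^{|\alpha|}\hat f(\alpha)\prod_i g_{i\alpha_i}.
\]
We use two known results.

\begin{thm}[Invariance principle; Section~3 of~\cite{MOO}]\label{thm:moo}
For all $\gamma\in(0,1)$ and $\delta>0$ there is a $\tau>0$ with the following property. If $f\colon F^n\to[-1,1]$ is $(\gamma,\tau)$-regular and $g$ has independent standard Gaussian entries, then $\E[\mathrm{dist}(Q_{f,\gamma}(g),[-1,1])^2]\leq\delta^2$.
\end{thm}

\begin{thm}[Reverse H\"older inequality; Theorem~1 of~\cite{CDP}]\label{thm:cdp}
Let $g^1,g^2,g^3$ be jointly Gaussian vectors, each of them standard. Suppose that all eigenvalues of their joint covariance matrix are at least $p>0$. Then all non-negative measurable functions $h_1,h_2,h_3$ satisfy
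\[
\E\prod_{a=1}^3h_a(g^a)\geq\prod_{a=1}^3\big(\E[h_a(g^a)^p]\big)^{1/p}.
\]
\end{thm}

Two entries of an edge of $\F$ may well determine the third, which prevents a direct transfer of three-wise correlations to Gaussian space. The next proof avoids this, because being not-all-equal is a quadratic condition on three signs.

\begin{lem}\label{lem:triple}
For every $\varepsilon\in(0,1)$ there are $\gamma,\tau>0$ with the following property. Let $f_1,f_2,f_3\colon F^n\to\{-1,1\}$ be $(\gamma,\tau)$-regular, and suppose that $f_1(x),f_2(y),f_3(z)$ are not all equal for any edge $(x,y,z)$ of $\F^n$. Then for each sign $\sigma$ there is an $a$ with $\nu^n(f_a=\sigma)\leq\varepsilon$.
\end{lem}
\begin{proof}
Choose $0<\delta\leq\varepsilon$ with $3\delta<(\varepsilon/2)^{3/p}$. As $\rho<1$, we can choose $\gamma$ such that $\rho^k(1-(1-\gamma)^{2k})\leq\delta$ for all $k\geq1$. Take $\tau$ from Theorem~\ref{thm:moo}.

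Independently for each $(i,j)$, let $g^1_{ij},g^2_{ij},g^3_{ij}$ be jointly Gaussian with mean $0$, variance $1$ and pairwise covariance $\lambda_j$. Their covariance matrix has the eigenvalues $1+2\lambda_j$ and $1-\lambda_j$. So such variables exist, and Theorem~\ref{thm:cdp} applies with our $p$. Put $Q_a=Q_{f_a,\gamma}(g^a)$, and let $\varphi_a$ be the point of $[-1,1]$ closest to $Q_a$. Then
\[
\|Q_a\|_2\leq1,\qquad\|\varphi_a-Q_a\|_2\leq\delta,\qquad|\E\varphi_a-\E f_a|\leq\delta .
\]

For $a\neq b$ we have $\E[Q_aQ_b]=\sum_\alpha\hat f_a(\alpha)\hat f_b(\alpha)\lambda_\alpha(1-\gamma)^{2|\alpha|}$. By~\eqref{eq:pair}, the choice of $\gamma$ and the Cauchy--Schwarz inequality, this differs from $\E[f_a(x)f_b(y)]$ by at most $\delta$. It also differs from $\E[\varphi_a\varphi_b]$ by at most $2\delta$. On every edge,
\[
1+f_1(x)f_2(y)+f_2(y)f_3(z)+f_3(z)f_1(x)=0.
\]
Consequently $\E[1+\varphi_1\varphi_2+\varphi_2\varphi_3+\varphi_3\varphi_1]\leq9\delta$. Moreover,
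\[
\prod_a\frac{1+\varphi_a}2+\prod_a\frac{1-\varphi_a}2
=\frac{1+\varphi_1\varphi_2+\varphi_2\varphi_3+\varphi_3\varphi_1}4,
\]
and both products are non-negative. So the variables $h_a=(1+\sigma\varphi_a)/2$ satisfy $\E[h_1h_2h_3]\leq3\delta$.

Suppose that $\nu^n(f_a=\sigma)>\varepsilon$ for all $a$. Since $0\leq h_a\leq1$ and $p\leq1$, we get $\E[h_a^p]\geq\E[h_a]\geq\varepsilon/2$. Theorem~\ref{thm:cdp} then gives $\E[h_1h_2h_3]\geq(\varepsilon/2)^{3/p}>3\delta$, a contradiction.
\end{proof}

\subsection{Approximation by partial juntas}

For $J\subseteq[n]$ and $c\in F^J$, write $f|_c$ for the function obtained from $f$ by fixing the coordinates in $J$ to $c$.

\begin{lem}\label{lem:regular}
For all $\gamma,\tau,\varepsilon\in(0,1)$ there is an $M$ with the following property. Every $f\colon F^n\to\{-1,1\}$ has a set $J$ of at most $M$ coordinates such that $f|_c$ is $(\gamma,\tau)$-regular with probability at least $1-\varepsilon$ over $c\sim\nu^J$.
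\end{lem}
\begin{proof}
Put $e(J)=\E_c\|N_\gamma(f|_c)\|_2^2\in[0,1]$, and start with $J=\emptyset$. Suppose that $J$ does not have the required property. For each $c$ with $f|_c$ not regular, choose a coordinate that witnesses this, and add all these coordinates to $J$. We obtain a set $J'$ with $|J'|\leq|J|+m^{|J|}$.

Fix $c$ and put $h=f|_c$. The average of $\|N_\gamma(f|_{c'})\|_2^2$ over the extensions $c'\in F^{J'}$ of $c$ is
\[
\sum_\alpha\hat h(\alpha)^2(1-\gamma)^{2|\{i\notin J':\,\alpha_i\neq0\}|}.
\]
This is at least $\|N_\gamma h\|_2^2+\gamma\,\Inf_i(N_\gamma h)$ for every $i\in J'\setminus J$, because $(1-\gamma)^{-2}\geq1+\gamma$. Hence $e(J')\geq e(J)+\varepsilon\gamma\tau$, and the process stops after at most $1/(\varepsilon\gamma\tau)$ steps.
\end{proof}

\begin{prop}\label{prop:junta}
For every $\varepsilon\in(0,1/12]$ there is an $M$ with the following property. For every homomorphism $f\colon\F^n\to\HH$ there are a set $J\subseteq[n]$ with $1\leq|J|\leq M$, and sets $P^{1},P^{-1}\subseteq F^J$ of measure at least $1/4$ each, such that the exceptional set
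\[
D=\{x\in F^n: x|_J\in P^{-f(x)}\}
\]
has measure at most $2\varepsilon$.
\end{prop}
\begin{proof}
Take $\gamma$ and $\tau$ from Lemma~\ref{lem:triple}, and then $M$ and $J$ from Lemma~\ref{lem:regular}. Let $P^\sigma$ consist of those $c$ for which $f|_c$ takes the value $\sigma$ with probability at least $1-\varepsilon$. The bound on $D$ is immediate.

Choose $(c_1,c_2,c_3)\sim\mu^J$. With probability at least $1-3\varepsilon$, all three functions $f|_{c_a}$ are regular. They then satisfy the hypotheses of Lemma~\ref{lem:triple}, since $f$ is a homomorphism. So for each $\sigma$, one of the $c_a$ lies in $P^\sigma$. Hence $3\nu^J(P^\sigma)\geq1-3\varepsilon\geq3/4$. Finally, $P^1$ and $P^{-1}$ are disjoint and non-empty, so $J\neq\emptyset$.
\end{proof}

\subsection{Random pairings}

It remains to show that a small exceptional set stays small when the coordinates are identified in random pairs.

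\begin{lem}\label{lem:pairing}
For every $\beta>0$ there is a $\kappa>0$ with the following property. Let $D\subseteq F^{2r}$ satisfy $\nu^{2r}(D)\leq\kappa$. Let $\pi\colon[2r]\to[r]$ be a uniformly random 2-to-1 map, and let $y\sim\nu^r$ be independent of $\pi$. Then $\Pr[y\circ\pi\in D]\leq\beta$.
\end{lem}
\begin{proof}
The \emph{type} of a tuple is the vector $k=(k_a)_{a\in F}$ that counts its entries. Let $b_r(k)$ be the probability that $y$ has type $k$. The law of $y\circ\pi$ and the measure $\nu^{2r}$ are both invariant under permutations of the coordinates. So at a tuple of type $2k$, the density of the former with respect to the latter is $b_r(k)/b_{2r}(2k)$.

Fix $t\geq1$ with $t^{-2}\leq\beta/3$, and $\theta>0$ with $\theta(3t)^{m-1}\leq\beta/3$. Call $k$ \emph{typical} if $|k_a-r\nu(a)|\leq t\sqrt r$ for all $a$, and $b_r(k)\geq\theta r^{-(m-1)/2}$. By Chebyshev's inequality, the type of $y$ violates the first condition with probability at most $t^{-2}$. At most $(3t\sqrt r)^{m-1}$ types satisfy the first condition. Therefore the type of $y$ is typical with probability at least $1-2\beta/3$.

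There is an $r_0$ such that for $r\geq r_0$ every typical $k$ has $k_a\geq r\nu(a)/2$ for all $a$. For such $k$, the bounds $4^j/(2\sqrt j)\leq\binom{2j}j\leq4^j/\sqrt j$, valid for $j\geq1$, give
\[
\frac{b_{2r}(2k)}{b_r(k)^2}
=\frac{\binom{2r}r}{\prod_a\binom{2k_a}{k_a}}
\geq\frac{\prod_a\sqrt{k_a}}{2\sqrt r}
\geq c\,r^{(m-1)/2},
\qquad\text{where }c=\frac12\prod_a\sqrt{\nu(a)/2}.
\]
So the density at tuples of type $2k$ is at most $1/(c\theta)$, and
\[
\Pr[y\circ\pi\in D]\leq2\beta/3+\kappa/(c\theta).
\]
Take $\kappa\leq c\theta\beta/3$, and also so small that $D$ must be empty when $r<r_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonpeelable}]
Take $\kappa$ from Lemma~\ref{lem:pairing} for $\beta=1/200$. Take $M$ from Proposition~\ref{prop:junta} for $\varepsilon=\min(\kappa/2,1/100)$. We reduce from the problem in Conjecture~\ref{conj:rich}, with $s=1/(4M^2)$, by sending $\Phi$ to $\X(\Phi,\F)$.

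(Completeness.) If $\Phi$ has value $1$, then $\X(\Phi,\F)\to\F\to\C$.

(Soundness.) Suppose that $\Phi$ has value at most $s$ and that $\X(\Phi,\F)\to\C$. A uniformly random labelling satisfies each constraint with probability $1/r$, so $r\geq4M^2$. Composing with $\C\to\HH$, we obtain homomorphisms $f_v$ and $f_u$ into $\HH$ that satisfy~\eqref{eq:minor}. Apply Proposition~\ref{prop:junta} to each of them, and index the resulting sets by $v$ and $u$.

Call a constraint $(v,u,\pi)$ \emph{good} if $\pi$ is injective on $J_v$ and
\[
\nu^r(\{y: y\circ\pi\in D_v\})\leq\tfrac1{50}.
\]
For fixed $v$, both conditions depend only on the partition into fibres of $\pi$, which is uniformly distributed. The first condition fails with probability at most $\binom M2/(2r-1)\leq1/4$. The second fails with probability at most $1/4$, by Lemma~\ref{lem:pairing} and Markov's inequality. So a random constraint is good with probability at least $1/2$.

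We claim that $\pi(J_v)\cap J_u\neq\emptyset$ for every good constraint. Otherwise the events
\[
(y\circ\pi)|_{J_v}\in P_v^{1}\qquad\text{and}\qquad y|_{J_u}\in P_u^{-1}
\]
are independent for $y\sim\nu^r$. Each has probability at least $1/4$, the first because $\pi$ is injective on $J_v$. If both occur, then $y\circ\pi\in D_v$ or $y\in D_u$, since $f_v(y\circ\pi)=f_u(y)$. This gives $1/16\leq1/50+2\varepsilon\leq1/25$, which is absurd.

Label each $v$ and $u$ by an independent uniformly random member of $J_v$ and $J_u$, respectively. By the claim, $\Phi$ has value at least $1/(2M^2)>s$, a contradiction.
\end{proof}

\section{Applications}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\C_0$ be a pp-power of $\B$, with domain $B^d$, such that $\K\to\C_0\to\HH$. Let $\C$ have the same domain, and let its edges be the triples all of whose permutations belong to the relation of $\C_0$. Then $\C$ is a hypergraph and a pp-power of $\B$. Since the relation of $\K$ is symmetric, we still have $\K\to\C\to\HH$.

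Let $G$ be the amenable automorphism group of an $\omega$-categorical expansion of $\B$. Its componentwise action on $B^d$ is continuous, preserves $\C$, and has finitely many orbits of triples. So $\CSP(\C)$ is NP-hard, by Theorem~\ref{thm:peelable} if $\C$ is peelable and by Theorem~\ref{thm:nonpeelable} if it is not. Finally, $\CSP(\C)$ reduces to $\CSP(\B)$.
\end{proof}

\subsection{Ramsey structures and beyond}

\begin{cor}\label{cor:examples}
Assume Conjecture~\ref{conj:rich}. Let $\B$ have a finite relational signature and be first-order definable in one of the following structures:
\begin{enumerate}
\item an $\omega$-categorical ordered homogeneous structure whose age has the Ramsey property;
\item the countable atomless Boolean algebra;
\item a countably infinite vector space over a finite field, possibly with a non-degenerate symplectic form;
\item the two-tree structure of Bodirsky, Hubi\v cka and Kone\v cn\'y~\cite{BHK}.
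\end{enumerate}
If $\B$ pp-constructs $(\T,\HH)$, then $\CSP(\B)$ is NP-hard.
\end{cor}
\begin{proof}
All these structures are $\omega$-categorical, so it suffices to check amenability. In case~(1) the automorphism group is even extremely amenable~\cite{KPT}. In cases~(2) and~(3) it contains a dense increasing union of finite symmetric, general linear or symplectic groups, and is therefore amenable. Case~(4) is Observation~6 of~\cite{BHK}.
\end{proof}

The structure in case~(4) has no $\omega$-categorical Ramsey expansion~\cite{BHK}. So the hypothesis of Theorem~\ref{thm:main} is strictly weaker than the existence of such an expansion.

\subsection{Refinements of the linear relaxations}

One might try to build a tractable $\omega$-categorical sandwich by strengthening one of the known linear algorithms. For amenably expandable templates this is ruled out, unless $\mathrm P=\mathrm{NP}$, without any further conjecture.

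\begin{cor}\label{cor:linear}
Let $\C$ be an amenably expandable structure with one ternary relation such that $\K\to\C$. Suppose that for every non-empty finite $\X$ with $\X\to\C$, the equations $x+y+z=0$, one for each triple in the relation of $\X$, have a non-zero real solution. Then $\CSP(\C)$ is NP-hard. In particular this holds if every such $\X$ maps to $(\mathbb Z;x+y+z=1)$ or to $(\mathbb Q\setminus\{1/3\};x+y+z=1)$.
\end{cor}
\begin{proof}
Pass to the symmetric part of the relation, as in the proof of Theorem~\ref{thm:main}. The resulting hypergraph is peelable, so Theorem~\ref{thm:peelable} applies. For the last statement, compose the given homomorphism with $x\mapsto3x-1$.
\end{proof}

\section{Concluding remarks and open problems}

Assume $\mathrm P\neq\mathrm{NP}$ and the Rich 2-to-1 Conjecture. Our results then restrict any tractable $\omega$-categorical sandwich for 1-in-3 versus Not-All-Equal in three ways:
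\begin{itemize}
\item the symmetric part of its relation is peelable;
\item no amenable group of its automorphisms has finitely many orbits of triples;
\item in particular, it has no $\omega$-categorical Ramsey expansion.
\end{itemize}

There are $\omega$-categorical structures that are not amenably expandable, such as the sparse graphs studied in~\cite{EHN}. Amenability enters our proof only through Lemma~\ref{lem:measure}, and we do not know whether it can be avoided. Is there an $\omega$-categorical peelable hypergraph with an edge whose CSP is not NP-hard? The argument also uses that Not-All-Equal is quadratic on three variables, so it does not immediately extend to the problems $t$-in-$k$ versus Not-All-Equal for $k>3$.

\begin{thebibliography}{99}

\bibitem{AB}
{\sc Asimi, K., and Barto, L.}
Finitely tractable promise constraint satisfaction problems.
In {\em Proceedings of MFCS\/} (2021). arXiv:2010.04618.

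\bibitem{Barto}
{\sc Barto, L.}
Promises make finite (constraint satisfaction) problems infinitary.
In {\em Proceedings of LICS\/} (2019). arXiv:1909.04878.

\bibitem{BBKO}
{\sc Barto, L., Bul\'in, J., Krokhin, A., and Opr\v sal, J.}
Algebraic approach to promise constraint satisfaction.
{\em Journal of the ACM 68}, 4 (2021).

\bibitem{BOP}
{\sc Barto, L., Opr\v sal, J., and Pinsker, M.}
The wonderland of reflections.
{\em Israel Journal of Mathematics 223\/} (2018), 363--398.

\bibitem{BHK}
{\sc Bodirsky, M., Hubi\v cka, J., and Kone\v cn\'y, M.}
A counterexample to the Ramsey expansion conjecture.
arXiv:2612.28215, 2026.

\bibitem{BG}
{\sc Brakensiek, J., and Guruswami, V.}
Promise constraint satisfaction: algebraic structure and a symmetric Boolean dichotomy.
{\em SIAM Journal on Computing 50}, 6 (2021), 1663--1700.

\bibitem{BGS}
{\sc Brakensiek, J., Guruswami, V., and Sandeep, S.}
Conditional dichotomy of Boolean ordered promise CSPs.
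{\em TheoretiCS 2\/} (2023).

\bibitem{BKLM}
{\sc Braverman, M., Khot, S., Lifshitz, N., and Minzer, D.}
An invariance principle for the multi-slice, with applications.
In {\em Proceedings of FOCS\/} (2021).

\bibitem{BKM}
{\sc Braverman, M., Khot, S., and Minzer, D.}
On rich 2-to-1 games.
In {\em Proceedings of ITCS\/} (2021).

\bibitem{CDP}
{\sc Chen, W.-K., Dafnis, N., and Paouris, G.}
Improved H\"older and reverse H\"older inequalities for Gaussian random vectors.
{\em Advances in Mathematics 280\/} (2015), 643--689.

\bibitem{DFR}
{\sc Dinur, I., Friedgut, E., and Regev, O.}
Independent sets in graph powers are almost contained in juntas.
{\em Geometric and Functional Analysis 18\/} (2008), 77--97.

\bibitem{DMR}
{\sc Dinur, I., Mossel, E., and Regev, O.}
Conditional hardness for approximate coloring.
{\em SIAM Journal on Computing 39}, 3 (2009), 843--873.

\bibitem{EHN}
{\sc Evans, D.~M., Hubi\v cka, J., and Ne\v set\v ril, J.}
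Automorphism groups and Ramsey properties of sparse graphs.
{\em Proceedings of the London Mathematical Society 119\/} (2019), 515--546.

\bibitem{FMW}
{\sc Fei, Y., Minzer, D., and Wang, S.}
On the hardness of 4-to-1 games with perfect completeness.
arXiv:2610.12378, 2026.

\bibitem{GP}
{\sc Guzm\'an-Pro, S.}
GMSNP and finite structures.
arXiv:2406.13529, 2024.

\bibitem{Hastad}
{\sc H{\aa}stad, J.}
On the NP-hardness of Max-Not-2.
{\em SIAM Journal on Computing 43}, 1 (2014), 179--193.

\bibitem{Jones}
{\sc Jones, C.}
A noisy-influence regularity lemma for Boolean functions.
arXiv:1610.06950, 2016.

\bibitem{KPT}
{\sc Kechris, A.~S., Pestov, V.~G., and Todorcevic, S.}
Fra\"iss\'e limits, Ramsey theory, and topological dynamics of automorphism groups.
{\em Geometric and Functional Analysis 15\/} (2005), 106--189.

\bibitem{Khot}
{\sc Khot, S.}
Hardness results for coloring 3-colorable 3-uniform hypergraphs.
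In {\em Proceedings of FOCS\/} (2002), pp.~23--32.

\bibitem{MOO}
{\sc Mossel, E., O'Donnell, R., and Oleszkiewicz, K.}
Noise stability of functions with low influences: invariance and optimality.
{\em Annals of Mathematics 171\/} (2010), 295--341.

\bibitem{Mottet}
{\sc Mottet, A.}
Algebraic and algorithmic synergies between promise and infinite-domain CSPs.
arXiv:2501.13740, 2025.

\bibitem{PRSSW}
{\sc Pinsker, M., Rydval, J., Sch\"obi, M., Spiess, C., and Winkler, P.}
Three fundamental questions in modern infinite-domain constraint satisfaction.
arXiv:2502.06621, 2025.

\bibitem{Seymour}
{\sc Seymour, P.~D.}
On the two-colouring of hypergraphs.
{\em Quarterly Journal of Mathematics 25\/} (1974), 303--312.

\end{thebibliography}

\end{document}
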